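\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\LR}{L_{\mathrm R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Track}{\textnormal{\textsc{Track}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\title{Optimal Pricing Against an Arbitrarily Moving Target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller repeatedly posts a price to a buyer whose value moves, and sees only whether the item sells. Paes Leme, Sivan, Teng and Worah determined her revenue loss, up to logarithmic factors, when the unknown changing rates are non-increasing. We remove both the monotonicity and the logarithms, as consequences of a stronger guarantee. One parameter-free algorithm competes with every price sequence $u$ chosen in hindsight. Its loss is at most a constant times the cost of $u$ plus $\sqrt{T(1+\TV(u))}$, and the last term may be split over any partition of time. This gives optimal rates for adversarial and stochastic buyers, and it tolerates noise and outliers. We also find the optimal trade-off when the total change is small. For symmetric loss, arbitrary rates with average $\bar\eps$ are strictly harder than monotone ones: the optimal loss per step is $\Theta(\bar\eps\log(1/\bar\eps)/\log\log(1/\bar\eps))$.
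\end{abstract}

\section{Introduction}

A seller offers an item to the same buyer again and again, and learns only whether each offer was accepted. A slightly low price costs her little, and a slightly high price costs her the whole sale. Paes Leme, Sivan, Teng and Worah~\cite{PSTW} introduced the version of this problem in which the value drifts and the seller is compared with the sum of all values.

Suppose that the value moves by at most $\eps_t$ at step $t$, and that these rates are unknown, non-increasing, and have average $\bar\eps$. Their algorithms then lose $\tilde O(\bar\eps^{1/2})$ revenue per step against adversarial drift and $\tilde O(\bar\eps^{2/3})$ against martingale drift. For arbitrary unknown rates they give no revenue guarantee, and they track the value with error $\tilde O(\bar\eps\log T)$ per step. Here $\tilde O$ hides powers of $\log(1/\bar\eps)$ and an additive term that vanishes as $T\to\infty$.

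We determine the optimal losses for arbitrary unknown rates, up to absolute constants. Our revenue bounds come from a theorem that assumes nothing about the values at all.

\paragraph{Motivation.} Decreasing rates describe a buyer who is settling down. They do not describe an advertiser whose budget is renewed, or whose campaign changes without warning. Total variation is not a satisfactory measure either. A value that jitters by $\eta$ around a constant has variation of order $\eta T$, so a bound based on variation promises a loss of $\sqrt\eta$ per step. Yet a fixed price loses only $O(\eta)$. We would like one algorithm that does well whenever \emph{some} slowly moving price does well.

\paragraph{Related Work.} For a constant value, Kleinberg and Leighton~\cite{KL} showed that the optimal total loss is $\Theta(\log\log T)$. The closest successor of~\cite{PSTW} is due to Feng and Rezaeimoghadam~\cite{FR}. Given a \emph{known} bound $V$ on the total variation, their deterministic algorithm has total loss $O((\sqrt{VT}+1)\log T)$, against a lower bound of $\Omega(\sqrt{VT}+\log\log T)$. They also treat contextual pricing, which we do not. A fixed value with corrupted feedback is studied in~\cite{GGPS,KSCM}, where the additive terms are much smaller than is possible for a moving value. Adaptation to unknown non-stationarity through tests and restarts is known for bandits~\cite{WL} and for stochastic demand models~\cite{JZ}. Those results measure change in expected rewards or in the parameters of a demand model. In our problem, a tiny move of the value can change the reward of a price by a constant.

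Several ingredients are borrowed. Random checking steps, doubling and halving a guess of the scale, and widening an interval before bisecting it come from~\cite{PSTW}. Multiplicative step sizes driven by one-bit feedback go back to Jayant~\cite{Jayant}. Potential arguments for a search that recovers from misleading answers appear in~\cite{FRPU,KSCM}. Lemma~\ref{lem:shadow} adapts the memoryless algorithm of Bansal et al.~\cite{BGKPSS} to a discontinuous cost.

\section{Setting}

\paragraph{General setting.} At each step $t\in[T]$ an adversary chooses a value $v_t\in[0,1]$. It knows everything that happened earlier, but not the seller's coins for step $t$. The seller posts $p_t\in[0,1]$ and observes $\sigma_t=\one\{p_t\le v_t\}$.

Let $\Pi$ be the projection onto $[0,1]$, and write $x^+=\max\{x,0\}$. We allow an algorithm to \emph{quote} any real number $q$. It then posts $\Pi(q)$, and regards the quote as \emph{accepted} if $q\le v_t$ and \emph{refused} otherwise. For $q\notin[0,1]$ this outcome is known in advance.

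\paragraph{Loss metrics.} The total revenue loss and the total symmetric loss are
\[
\LR=\sum_{t=1}^T(v_t-p_t\sigma_t),\qquad L_1=\sum_{t=1}^T|v_t-p_t|.
\]
The losses of~\cite{PSTW} are these quantities divided by $T$.

\paragraph{Comparators.} A comparator is any sequence $u\in[0,1]^T$. We charge it
\[
d(u_t,v_t)=\begin{cases}v_t-u_t&\text{if }u_t\le v_t,\\ 1&\text{if }u_t>v_t.\end{cases}
\]
When values are bounded away from zero, this is its revenue loss up to a constant factor. For an interval $I$ of steps, put
\[
D_I(u)=\sum_{t\in I}d(u_t,v_t),\qquad \TV_I(u)=\sum_{t,\,t+1\in I}|u_{t+1}-u_t|.
\]
We drop the subscript when $I=[T]$. For an interval $J$, define
\[
\cB(J)=\inf_{u,\,\cP}\ \sum_{I\in\cP}\Big(D_I(u)+\sqrt{|I|\,(1+\TV_I(u))}\Big),
\]
where $\cP$ ranges over the partitions of $J$ into intervals. Our benchmark is $\cB=\cB([T])$. It depends only on the realized values, and it is subadditive over partitions into intervals.

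\section{Our Results and Techniques}

Let $\eps_1,\dots,\eps_T\in[0,1]$ be changing rates, unknown to the seller. Write $V=\sum_t\eps_t=\bar\eps T$ and $Q=\sum_t\eps_t^2=\tilde\eps^{\,2}T$. There are two environments.
\begin{enumerate}
\item Adversarial: $|v_{t+1}-v_t|\le\eps_t$.
\item Stochastic: $v_{t+1}=\Pi(v_t+\xi_t)$, where $|\xi_t|\le\eps_t$ and $\xi_t$ has mean zero given the past.
\end{enumerate}
The bounded martingales of~\cite{PSTW} are the case in which the projection is never active. We allow it so that the value can keep moving over long horizons. Put $\lambda(x)=\ln(x+16)/\ln\ln(x+16)$, which is increasing for $x\ge0$. All implicit constants are absolute.

\paragraph{Our results.} Our main result (Theorem~\ref{thm:main}) is an algorithm that knows nothing, not even $T$, and satisfies
\[
\E\LR=O(\E\cB)
\]
against every adversary. The table shows its consequences for the loss per step, together with our results for symmetric loss. Our bounds carry an additive $O(T^{-1/2})$ for revenue loss and $O(1/T)$ for symmetric loss.

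\begin{center}
\begin{tabular}{llll}
\toprule
Loss and environment & Unknown rates & Bound in~\cite{PSTW} & This paper\\
\midrule
Revenue, adversarial & non-increasing & $\tilde O(\bar\eps^{1/2})$ & $O(\frac1T\sum_t\eps_t^{1/2})$\\
 & arbitrary & none & $\Theta(\bar\eps^{1/2})$\\[2pt]
Revenue, stochastic & non-increasing & $\tilde O(\bar\eps^{2/3})$ & $O(\frac1T\sum_t\eps_t^{2/3})$\\
 & arbitrary & none & $O(\min\{\bar\eps^{1/2},\tilde\eps^{\,2/3}\})$\\[2pt]
Symmetric, adversarial & non-increasing & $\tilde O(\bar\eps)$ & $O(\bar\eps)$\\
 & arbitrary & $\tilde O(\bar\eps\log T)$ & $\Theta(\bar\eps\,\lambda(1/\bar\eps))$\\
\bottomrule
\end{tabular}
\end{center}

By concavity, the first and third bounds are at most $O(\bar\eps^{1/2})$ and $O(\bar\eps^{2/3})$. Each term of the minimum in the fourth row is optimal as a function of its own parameter. In particular, the stochastic bound $\bar\eps^{2/3}$ does not extend to arbitrary rates.

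The main theorem also handles noise and outliers. Suppose that $|v_t-y_t|\le\eta$ at all but $k$ steps, for some $y\in[0,1]^T$. The comparator $u_t=(y_t-\eta)^+$ gives
\[
\cB\le\sqrt{T(1+\TV(y))}+2\eta T+k .
\]

\paragraph{Our techniques.} \emph{Step 1: a fixed precision (Section~\ref{sec:warm}).} The seller keeps a base price and a width $w$, and tries a price $4w$ higher with probability $w$. Since the same number sets the distance and the frequency, a buyer can mislead her only by making the comparator pay. Rare uniformly random quotes let her measure the revenue that she forgoes. To compete with comparators chosen in hindsight, we replace them in the analysis by one sequence that is computed online from the true values.

\emph{Step 2: an unknown precision (Section~\ref{sec:main}).} The seller works at precision $1/n$ until either $n^2$ steps pass or her measured loss reaches a multiple of $n$. She doubles $n$ in the first case and halves it in the second. The second case usually certifies that every comparator moved far or paid much. False certificates need only have a small constant probability, so there is no union bound and no logarithm.

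\emph{Step 3: symmetric loss (Section~\ref{sec:sym}).} A search radius grows factorially when the value escapes, and shrinks only polynomially afterwards. Fast growth keeps each search short, and slow shrinking keeps long searches rare.

\paragraph{Comment on what can be improved.} The additive $\sqrt T$ in the total revenue loss cannot be lowered for free. Section~\ref{sec:small} gives the optimal trade-off, and shows that the optimal loss for known $V$ is $\Theta(\sqrt{VT}+\log\log T)$. Appendix~\ref{app} shows that $d$ cannot be replaced by the comparator's true revenue loss when values may be zero. We have not optimized constants, and we do not know how close to $1$ the factor in front of $D(u)$ can be made.

\section{Warmup: Seller's Precision is Fixed, Known}\label{sec:warm}

Fix a real number $n\ge4$. Algorithm~\ref{alg:track} keeps a base price $b$, a width $w$, and a score $S$ that measures its loss.

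\begin{algorithm}[htb]
\caption{$\Track(n)$, started from a base price $b\in[0,1]$ (by default $b=0$)}\label{alg:track}
\begin{algorithmic}
\STATE $w\leftarrow1/n$, \ $S\leftarrow0$
\FOR{each step, choosing one of three actions at random}
\STATE \textbf{Audit} (probability $1/n$): quote $b^++U$, with $U$ uniform on $[0,1]$.
\STATE \qquad Add $1$ to $S$, and add a further $n$ if the quote is accepted.
\STATE \textbf{Probe} (probability $w$): quote $b+4w$ and add $1$ to $S$.
\STATE \qquad If accepted, $(b,w)\leftarrow(b+w,\frac98w)$. If refused, $w\leftarrow\max\{\frac89w,\frac1n\}$.
\STATE \textbf{Hold} (remaining probability): quote $b$.
\STATE \qquad If refused, $b\leftarrow b-w$ and add $1$ to $S$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The number $nw$ is always a nonnegative integer power of $9/8$. Also $-1/2\le b\le1$ and $w\le1/2$ throughout. Indeed, a refused hold requires $b>0$, and an accepted probe requires $b+4w\le1$, hence $w\le3/8$. So the probability $h$ of holding is at least $1/4$.

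In the next two lemmas, steps are numbered from the start of the run, and expectations are conditional on the history before the run.

\begin{lemma}\label{lem:track}
Let $x_0$ be the initial base price, let $x_1,x_2,\ldots\in[0,1]$, and let $\tau$ be a bounded random number of steps. Suppose that $x_t$ and the event $\{\tau\ge t\}$ are determined before the coins of step $t$ are tossed. Let $S_\tau$ be the score after $\tau$ steps. Then the expected revenue loss in these steps is at most $\E S_\tau$, and
\[
\E S_\tau\le24+24\,\E\sum_{t\le\tau}\Big(3d(x_t,v_t)+n|x_t-x_{t-1}|+\frac1n\Big).
\]
\end{lemma}

\begin{proof}
Consider one step, and condition on the state $(b,w)$ and the value $v$. An audit is accepted with probability $(v-b^+)^+$, so the increment of the score satisfies
\[
\E\Delta S=\frac1n+w+h\,\one\{v<b\}+(v-b^+)^+ .
\]
An accepted hold loses $v-b^+$, and any other step loses at most $1$. Thus the expected loss is at most $\E\Delta S$, which gives the first claim.

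For $u\in[0,1]$, let $z=(u-b)/w$ and define the potential
\[
\Phi(u)=\tfrac34\log_{9/8}(nw)+|z-1|\ \ge0 .
\]
We claim that for each fixed $u$, writing $d=d(u,v)$,
\begin{equation}\label{eq:step}
\E\big[\Delta S/24+\Delta\Phi(u)\big]\le3d+1/n .
\end{equation}
Only three outcomes change the potential.
\begin{itemize}
\item A refused hold replaces $z$ by $z+1$. Then $\Delta\Phi\le1$, and $\Delta\Phi=-1$ if $z\le0$.
\item An accepted probe replaces $z$ by $\frac89(z-1)$. Then $\Delta\Phi\le7/4$, and $\Delta\Phi=-(4z+5)/36$ if $z\ge3$.
\item A refused probe has $\Delta\Phi\le-3/4+|z|/8$ if $w>1/n$, and $\Delta\Phi=0$ if $w=1/n$. In either case
\begin{equation}\label{eq:refused}
w\,\Delta\Phi\le-\tfrac34w+\tfrac18|u-b|+\tfrac1n .
\end{equation}
\end{itemize}

\emph{Case 1: $u>v$.} Here $d=1$ and $\E\Delta S\le2$. Holds and probes each contribute at most $1$ to $\E\Delta\Phi$, because $w\le1/2$ and $|u-b|\le3/2$. So \eqref{eq:step} holds.

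\emph{Case 2: $u\le v<b$.} Every quote is refused, $\Delta S\le1$, $z<0$ and $|u-b|\le1$. The left side of \eqref{eq:step} is at most $\frac1{24}-\frac14+\frac18+\frac1n\le\frac1n$.

\emph{Case 3: $u\le v$ and $b\le v$.} Holds are accepted and $d=v-u$. Since $1/n\le w$,
\[
\E\Delta S\le2w+v-b=d+(z+2)w .
\]
There are three subcases.
\begin{itemize}
\item If $v<b+4w$, then probes are refused, $\E\Delta S\le6w$, and $|u-b|\le4w+d$. By \eqref{eq:refused}, the left side of \eqref{eq:step} is at most $\frac w4-\frac{3w}4+\frac w2+\frac d8+\frac1n=\frac d8+\frac1n$.
\item If $v\ge b+4w$ and $z\ge3$, it is at most $\frac d{24}+w\big(\frac{z+2}{24}-\frac{4z+5}{36}\big)\le\frac d{24}$.
\item If $v\ge b+4w$ and $z<3$, then $d>w$, and it is at most $\frac{d+5w}{24}+\frac74w\le2d$.
\end{itemize}

This proves \eqref{eq:step}. Initially $\Phi(x_0)=1$. Before step $t$, change the argument of $\Phi$ from $x_{t-1}$ to $x_t$. This raises the potential by at most $n|x_t-x_{t-1}|$, since $w\ge1/n$. Now apply \eqref{eq:step} with $u=x_t$, sum over $t\le\tau$, and use $\Phi\ge0$.
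\end{proof}

Lemma~\ref{lem:track} does not apply to a comparator that depends on future coins. We therefore introduce a \emph{shadow} sequence, used only in the analysis. Set $x_0=0$ and
\[
x_t=\begin{cases}x_{t-1}+\dfrac{v_t-x_{t-1}}{n+1}&\text{if }v_t\ge x_{t-1},\\[6pt] \max\{v_t,\ x_{t-1}-1/n\}&\text{otherwise.}\end{cases}
\]
Let $m_t=n|x_t-x_{t-1}|$ and $M_t=m_1+\dots+m_t$. These are determined before the coins of step $t$.

\begin{lemma}\label{lem:shadow}
We have $d(x_t,v_t)\le m_t$. Moreover, for every $t$ and every comparator $u$,
\[
M_t\le2D_{[t]}(u)+n\,\TV_{[t]}(u)+n .
\]
\end{lemma}

\begin{proof}
If $v_t\ge x_{t-1}$, then $m_t=v_t-x_t=d(x_t,v_t)$. Otherwise, either $x_t=v_t$ or $m_t=1$. This gives the first claim. For the second, we show that
\[
m_t+n|x_t-u_t|\le n|x_{t-1}-u_t|+2d(u_t,v_t).
\]
This is clear if $x_t$ lies between $x_{t-1}$ and $u_t$. If it does not, there are two possibilities. Either the shadow moved up and $u_t<x_t\le v_t$, or it moved down and $u_t>x_t\ge v_t$. In both cases $d(u_t,v_t)\ge m_t$, and the triangle inequality applies. Summing over the steps and using $|x_0-u_1|\le1$ finishes the proof.
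\end{proof}

For a run started from $b=0$, and $\tau$ as in Lemma~\ref{lem:track}, the two lemmas give
\begin{equation}\label{eq:score}
\E S_\tau\le24+96\,\E M_\tau+24\,\E\tau/n .
\end{equation}
Taking $\tau=T$ proves the following.

\begin{theorem}\label{thm:warm}
Against every adversary, $\Track(n)$ satisfies
\[
\E\LR=O\Big(\E\inf_u\big\{D(u)+n(1+\TV(u))+T/n\big\}\Big).
\]
\end{theorem}

The next lemma explains why rare probing must be paid for. All our lower bounds draw the values independently of the seller's coins, so we may condition on those coins and treat her as deterministic.

\begin{lemma}\label{lem:jump}
Fix a deterministic seller and the history before a window of steps.
\begin{enumerate}
\item[(a)] Suppose the window has $N$ steps, and she posts $k$ prices above $1/2$ in it when the value stays at $1/2$. If the value instead jumps from $1/2$ to $1/2+\Delta$ at a uniformly random step of the window, where $0\le\Delta\le1/2$, her expected revenue loss in the window is at least $\Delta(N-k)^2/(2N(k+1))$.
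\item[(b)] Suppose the window has $2N$ steps, and the value jumps from $1/2$ to a uniformly random element of $\{0,1\}$ at a uniformly random step. Then her expected revenue loss in the window is at least $\sqrt N/96$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The other $N-k$ steps form at most $k+1$ runs, of lengths $g_1,g_2,\dots$. A jump inside a run does not affect the feedback until that run ends, and it costs at least $\Delta$ per step until then. The expected loss is therefore at least $\frac{\Delta}{2N}\sum_ig_i^2$. Apply Cauchy--Schwarz.

(b) Define $k$ as in (a) for the first $N$ steps. With probability $1/2$ the jump comes later, and she loses at least $k/2$. With probability $1/4$ it is an upward jump in the first $N$ steps. So her expected loss is at least $\frac k4+\frac{(N-k)^2}{16N(k+1)}$. The first term suffices if $k\ge\sqrt N/2$, and the second suffices otherwise.
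\end{proof}

\section{Buyer's Changing Rate is Arbitrary, Unknown}\label{sec:main}

We now let the seller choose $n$ as she goes.

\begin{algorithm}[htb]
\caption{Parameter-free pricing, with $K=1248$}\label{alg:main}
\begin{algorithmic}
\STATE $n\leftarrow4$
\FOR{each epoch}
\STATE Run a fresh copy of $\Track(n)$ until $S\ge Kn$ or $n^2$ steps have passed
\STATE If $S\ge Kn$ (an \emph{alarm}), set $n\leftarrow n/2$. Otherwise (a \emph{quiet} epoch), set $n\leftarrow2n$
\ENDFOR
\end{algorithmic}
\end{algorithm}

When $n=4$ the score of an epoch is at most $80$, so no alarm is possible. Thus $n$ is always a power of two that is at least $4$.

\begin{theorem}\label{thm:main}
For every $T$ and every adversary, Algorithm~\ref{alg:main} satisfies
\[
\E\LR\le50000\;\E\cB .
\]
Conversely, fix any algorithm and any partition $\cP$ of $[T]$ into intervals of even length. There is a value sequence with $\TV_I(v)\le1/2$ for all $I\in\cP$ on which $\E\LR=\Omega(\sum_{I\in\cP}\sqrt{|I|})$.
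\end{theorem}

\begin{proof}
For the lower bound, use the construction of Lemma~\ref{lem:jump}(b) independently on each interval.

For the upper bound, let $n_e$ be the parameter of epoch $e$, let $e^*$ be the epoch containing step $T$, and put $Z=\sum_{e\le e^*}n_e$. The final score of epoch $e$ is at most $(K+2)n_e$. By Lemma~\ref{lem:track},
\begin{equation}\label{eq:Z}
\E\LR\le1250\,\E Z .
\end{equation}

\emph{False alarms.} Give each epoch its own shadow sequence. Call an alarm \emph{false} if $M\le4n$ at the step where it is raised, and \emph{true} otherwise. Condition on the history before an epoch. Let $\tau$ count the steps $t$ of the epoch, up to the horizon, at which $M_t\le4n$. These steps form an initial segment, and the event $\{\tau\ge t\}$ is determined before the coins of step $t$. By \eqref{eq:score},
\[
\E S_\tau\le24+384n+24n\le414n .
\]
A false alarm implies $S_\tau\ge Kn$, so by Markov's inequality it has probability at most $1/3$. Let $F$ be the sum of $n_e$ over the epochs $e<e^*$ with false alarms. Then
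\begin{equation}\label{eq:F}
\E F\le\E Z/3 .
\end{equation}

\emph{Reduction to quiet epochs.} We now fix an outcome of all the randomness and bound $Z$. Let $Z_q$ and $Z_a$ be the sums of $n_e$ over the quiet and the alarmed epochs $e<e^*$. The update rule gives $0<n_{e^*}=4+Z_q-Z_a/2$. Hence
\begin{equation}\label{eq:quiet}
Z=Z_q+Z_a+n_{e^*}=4+2Z_q+Z_a/2\le8+3Z_q .
\end{equation}

Fix any comparator $u$ and partition $\cP$. Cut each $I\in\cP$ greedily into maximal pieces on which $u$ has variation at most $1$. Every piece but the last, together with the move that leaves it, has variation more than $1$. So there are at most $1+\TV_I(u)$ pieces. By Cauchy--Schwarz, the refined partition $\cP'$ satisfies
\[
W:=\sum_{I\in\cP'}\sqrt{|I|}\le\sum_{I\in\cP}\sqrt{|I|\,(1+\TV_I(u))}.
\]

\emph{Quiet epochs that cross a boundary of $\cP'$.} A quiet epoch $e$ has length $n_e^2$, so $n_e\le\sum_{I\in\cP'}\sqrt{|e\cap I|}$. Each $I$ meets at most two epochs that cross a boundary. These epochs therefore contribute at most $2W$ to $Z_q$.

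\emph{Quiet epochs inside one $I\in\cP'$.} The epochs $e<e^*$ contained in $I$ are consecutive. Telescope the update rule from the first of them to the last quiet one, if there is one. After that quiet epoch the parameter is at most $2\sqrt{|I|}$. Thus
\[
\sum_{\text{quiet }e\subseteq I}n_e\le2\sqrt{|I|}+\frac12\sum_{\text{alarmed }e\subseteq I}n_e .
\]
If an epoch $e\subseteq I$ has a true alarm, then Lemma~\ref{lem:shadow} and $\TV_e(u)\le1$ give $4n_e<2D_e(u)+2n_e$. That is, $n_e<D_e(u)$.

Summing over $I$, we obtain $Z_q\le4W+D(u)/2+F/2$. Substitute this in \eqref{eq:quiet}, use $W\ge1$, and take the infimum over $u$ and $\cP$. This gives
\[
Z\le20\,\cB+\tfrac32F
\]
for every outcome. Since $Z$ is bounded for fixed $T$, \eqref{eq:F} yields $\E Z\le40\,\E\cB$. Now apply \eqref{eq:Z}.
\end{proof}

The bounds for the two environments follow by choosing comparators. Say that the rates are \emph{$k$-piecewise monotone} if $[T]$ splits into $k$ intervals, on each of which they are non-increasing or non-decreasing.

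\begin{theorem}\label{thm:adv}
In the adversarial environment, Algorithm~\ref{alg:main} has $\E\LR=O(\sqrt T+\sqrt{VT})$. If the rates are $k$-piecewise monotone, it also has $\E\LR=O(\sqrt{kT}+\sum_t\eps_t^{1/2})$.

Conversely, let $T\ge2$ and $1\le V\le T$. Every algorithm has $\E\LR=\Omega(\sqrt{VT})$ for some rates with sum at most $V$, even in the stochastic environment.
\end{theorem}

\begin{proof}
Taking $u=v$ gives $\cB(J)\le\sqrt{|J|(1+\sum_{t\in J}\eps_t)}$ for every interval $J$. This proves the first bound. It also shows that, with $\alpha=1/2$,
\begin{equation}\label{eq:local}
\E\cB(J)=O\Big(\sqrt{|J|}+|J|\max_{t\in J}\eps_t^{\alpha}\Big).
\end{equation}
Split an interval $I$ with non-increasing rates into consecutive pieces $J_0,J_1,\dots$ of lengths $1,2,4,\dots$, where the last may be shorter. For $j\ge1$ we have $|J_j|\max_{t\in J_j}\eps_t^\alpha\le2\sum_{t\in J_{j-1}}\eps_t^\alpha$. Subadditivity gives $\E\cB(I)=O(\sqrt{|I|}+\sum_{t\in I}\eps_t^\alpha)$. For non-decreasing rates, split from the right. Summing over the $k$ intervals proves the second bound.

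For the lower bound, take $m=\min\{\lfloor V\rfloor,\lfloor T/2\rfloor\}$ blocks of length $2N$, where $N=\lfloor T/(2m)\rfloor$. Start from the value $1/2$. At one uniformly random step of each block, add $\pm1/2$ with a fair sign and project. Keep the value fixed at all other steps. Given the jump times, this is a stochastic buyer whose rates sum to at most $m/2$.

The probability $P_j$ that block $j$ is entered at value $1/2$ satisfies $P_1=1$ and $P_{j+1}=(1-P_j)/2$. Hence $\sum_jP_j\ge m/4$. By Lemma~\ref{lem:jump}(b), the expected loss is at least $m\sqrt N/384=\Omega(\sqrt{VT})$. Some choice of jump times attains this bound.
\end{proof}

Randomization is necessary for Theorem~\ref{thm:adv}. Suppose a deterministic seller posts $k$ prices above $1/2$ against the constant value $1/2$, and so loses at least $k/2$. She sees the same feedback if the value is $1/2$ at those $k$ steps and $1$ at all others. That sequence has variation at most $k$ and costs her at least $T/2$. The theorem would force both $k=O(\sqrt T)$ and $k=\Omega(T)$.

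\begin{theorem}\label{thm:stoch}
In the stochastic environment, Algorithm~\ref{alg:main} has
\[
\E\LR=O\big(\sqrt T+\min\{\sqrt{VT},\ T^{2/3}Q^{1/3}\}\big).
\]
If the rates are $k$-piecewise monotone, it also has $\E\LR=O(\sqrt{kT}+\sum_t\eps_t^{2/3})$.

Conversely, let all rates equal $\eps$, where $1/\eps$ is a sufficiently large integer and $T>\lceil\eps^{-2/3}\rceil$. Then every algorithm has $\E\LR=\Omega(T\eps^{2/3})$ against some stochastic buyer.
\end{theorem}

\begin{proof}
The bound with $\sqrt{VT}$ is Theorem~\ref{thm:adv}. Let $J$ be an interval of length $N$, and put $Q_J=\sum_{t\in J}\eps_t^2$. We show that
\begin{equation}\label{eq:stoch}
\E\cB(J)=O\big(\sqrt N+N^{2/3}Q_J^{1/3}\big).
\end{equation}
This gives the first bound. It also gives \eqref{eq:local} with $\alpha=2/3$, and hence the second bound as before.

Split $J$ into at most $2N/\ell$ blocks of at most $\ell\le N$ steps. For a block $G$, let $\omega_G$ be the oscillation (maximum minus minimum) of $v$ over $G$ together with the next step of $J$, if there is one. Put $\omega=\sum_G\omega_G$. On each block, let $u$ equal the smallest value in that block. Then $D_J(u)\le\ell\omega$ and $\TV_J(u)\le2\omega$, so
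\[
\cB(J)\le\ell\omega+\sqrt{N(1+2\omega)}\le\sqrt N+2\ell\omega+N/\ell .
\]

The projection does not increase oscillation. To see this, suppose $s<t$ and $v_t>v_s$, and let $r\in[s,t)$ be the last step with $v_r\le v_s$. The values $v_{r+1},\dots,v_t$ are positive, so none of them was projected upwards. Therefore $v_t-v_s\le\xi_r+\dots+\xi_{t-1}$. The case $v_t<v_s$ is symmetric.

Doob's $L^2$ inequality now gives $\E\omega_G\le4\sqrt{Q_G}$. By Cauchy--Schwarz, $\E\omega\le4\sqrt{2NQ_J/\ell}$. The choice $\ell=\min\{N,\lceil(N/Q_J)^{1/3}\rceil\}$, with $\ell=N$ if $Q_J=0$, proves \eqref{eq:stoch}.

The lower bound is that of~\cite[Theorem~4.3]{PSTW}. We adapt its proof to the projected walk, so that it covers long horizons. Let $\xi_t=\pm\eps$ with fair signs, and let $v_1$ be uniform on $\{0,\eps,\dots,1\}$, which is the stationary law. Split the steps after the first into blocks of length $m=\lceil\eps^{-2/3}\rceil$, noting that $m\eps\le1/6$. With probability at least $1/4$, the value $a$ just before a block lies in $[1/3,2/3]$. Condition on such a past. No projection occurs in the block, and a refusal costs at least $1/6$.

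Consider the prices that the seller posts in the block as long as all are accepted. If one exceeds $a$, there is a refusal with probability at least $1/2$. Otherwise she loses at least $\min\{1/6,Y\}$, where $Y$ is the sum of $v_t-a$ over the block. This is a sum of independent random signs with weights $\eps,2\eps,\dots,m\eps$, so $\E Y^2\ge1/3$ and $\E Y^4\le3(\E Y^2)^2$. By symmetry and the Paley--Zygmund inequality, $\Pr[Y\ge1/6]\ge3/32$. Each block thus costs $\Omega(1)$ in expectation.
\end{proof}

\section{Buyer's Total Change is Small, Unknown}\label{sec:small}

For $V<1$, the term $\sqrt T$ dominates Theorem~\ref{thm:adv}. A seller may prefer a smaller loss $R_0$ on constant sequences. We determine what this costs her on all other sequences.

\begin{theorem}\label{thm:small}
Let $T\ge64$ and $\log_2\log_2T\le R_0\le\sqrt T$. There is an algorithm, depending only on $T$ and $R_0$, such that in the adversarial environment, for every $V$,
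\begin{equation}\label{eq:frontier}
\E\LR=O\Big(R_0+\frac{\min\{V,1\}\,T}{R_0}+\sqrt{VT}\Big).
\end{equation}
Conversely, suppose that the worst expected loss of an algorithm on constant sequences is $R_0\in[1,\sqrt T]$. Then for every $V\le T$, its worst expected loss over rates with sum at most $V$ is at least a constant times the expression in \eqref{eq:frontier}.
\end{theorem}

\begin{proof}
Let $n=T/R_0\ge8$ and $V'=\min\{V,1\}$. The algorithm has three stages, and stops whenever the horizon is reached.

\emph{Stage 1} is the search of Kleinberg and Leighton~\cite{KL}. Start with $a=0$ and $\Delta=1$. While $\Delta>1/n$, perform the following round. Put $\Delta'=\min\{1/2,\Delta^2\}$ and post $a+\Delta',a+2\Delta',\dots,a+\Delta-\Delta'$, stopping at the first refusal. Replace $a$ by the last accepted price, if any, and replace $\Delta$ by $\Delta'$.

At the start of each round and at the end of the stage, $a$ is $0$ or an accepted price, and $a+\Delta$ is $1$ or a refused price. So all values lie in $[a-V',a+\Delta+V']$. A round has at most $2/\Delta$ steps and at most one refusal, so it loses at most $3+2V'/\Delta$. There are $O(\log\log T)$ rounds, and their values of $1/\Delta$ sum to at most $2n$. The stage therefore loses $O(R_0+nV')$.

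\emph{Stage 2} runs $\Track(n)$ from the base price $a$ until $S\ge n$. Its first value is within $1/n+V$ of $a$. Lemma~\ref{lem:track} with $x_t=v_t$ gives $\E S\le24(2+2nV+R_0)$. Also $S\le2n+1$ always. So this stage loses $O(R_0+nV')$ in expectation. By Markov's inequality, its score reaches $n$ with probability $O(R_0/n+V)$.

\emph{Stage 3} runs Algorithm~\ref{alg:main}. If it is reached, it loses $O(\sqrt{T(1+V)})$ in conditional expectation. For $V\ge1$ this is $O(\sqrt{VT})$. For $V<1$, its unconditional expected loss is
\[
O\big((R_0^2/T+V)\sqrt T\big)=O(R_0+\sqrt{VT}).
\]

For the converse, constant sequences give the term $R_0$. Let $k$ be the number of prices above $1/2$ posted against the constant value $1/2$. Then $\E k\le2R_0$. With probability at least $1/2$ over the seller's coins, $k\le4R_0\le T/2$. Lemma~\ref{lem:jump}(a) with $\Delta=\min\{V,1/2\}$ gives an expected loss of at least $\Delta T/(80R_0)$, which is the second term. The third term follows from the first two if $V\le1$, and from Theorem~\ref{thm:adv} otherwise.
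\end{proof}

Every randomized algorithm has expected loss $\Omega(\log\log T)$ on some constant sequence~\cite{KL}. So Theorem~\ref{thm:small} covers the whole useful range of $R_0$. If $V\le1$ is known, take $R_0=\max\{\log_2\log_2T,\sqrt{VT}\}$. Together with Theorem~\ref{thm:adv}, this shows that the optimal expected loss for known $V\in[0,T]$ is $\Theta(\sqrt{VT}+\log\log T)$. For randomized algorithms, this closes the logarithmic gap in~\cite[Theorem~3.1]{FR}.

\section{Symmetric Loss: Changing Rate is Arbitrary, Unknown}\label{sec:sym}

For symmetric loss, the cost of non-monotone rates is governed by their least non-increasing majorant. Put
\[
\eta_t=\max_{t\le s\le T}\eps_s,\qquad H=\sum_{t=1}^T\eta_t .
\]
Then $V\le H\le T$, and $H=V$ when the rates are non-increasing.

\begin{algorithm}[htb]
\caption{Parameter-free tracking for symmetric loss}\label{alg:sym}
\begin{algorithmic}
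\STATE $c_1\leftarrow1/2$, \ $s_0\leftarrow1$
\FOR{each phase $i=1,2,\dots$}
\STATE $r_i\leftarrow\max_{0\le k<i}\ 2s_k/(3(i-k)^3)$
\FOR{$j=0,1,2,\dots$}
\STATE Test the radius $\rho=(j+1)!\,r_i$ by quoting $c_i-\rho$ and then $c_i+\rho$
\STATE If the first quote is accepted and the second is refused, the test passes: leave this loop
\ENDFOR
\STATE $j_i\leftarrow j$, \ $s_i\leftarrow\rho$
\STATE Quote $c_i$. Set $c_{i+1}\leftarrow\Pi(c_i+s_i/2)$ if accepted, and $c_{i+1}\leftarrow\Pi(c_i-s_i/2)$ if refused
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sym}
In the adversarial environment, Algorithm~\ref{alg:sym} has $L_1=O(1+V\lambda(H/V))$, read as $O(1)$ if $V=0$. In particular, $L_1=O(1+V)$ for non-increasing rates, and $L_1=O(1+\bar\eps T\lambda(1/\bar\eps))$ for arbitrary rates.

Conversely, let $1/T\le\bar\eps\le1/9$. Every randomized algorithm, even one that knows $\bar\eps$ and $T$, has $\E L_1=\Omega(\bar\eps T\lambda(1/\bar\eps))$ on some sequence with variation at most $\bar\eps T$.
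\end{theorem}

\begin{proof}
A test with $\rho>1$ always passes, so every phase ends. Freeze the value after step $T$, set $\eps_t=\eta_t=0$ there, and complete the last phase. Phase $i$ has $2j_i+3$ steps. Its \emph{window} consists of these steps and, if $i>1$, the three preceding ones. Let $y_i$ be the sum of $\eps_t$ over the window, and let $\hat\eta_i$ be the value of $\eta_t$ at its first step. Each step lies in at most two windows, so
\begin{equation}\label{eq:windows}
\sum_iy_i\le2V,\qquad\sum_i\hat\eta_i\le2H,\qquad y_i\le(2j_i+6)\,\hat\eta_i .
\end{equation}

\emph{The loss of a phase.} At every step $t$ of phase $i$,
\begin{equation}\label{eq:near}
|v_t-c_i|\le s_{i-1}/2+y_i\le\tfrac34r_i+y_i .
\end{equation}
The second inequality follows from the definition of $r_i$, and the first is clear for $i=1$. For $i>1$, suppose that the quote $c_{i-1}$ was accepted. The window then contains a value that is at least $c_{i-1}$ and a value below $c_{i-1}+s_{i-1}$. So $v_t$ is within $s_{i-1}/2+y_i$ of $c_{i-1}+s_{i-1}/2$, and projecting this point cannot increase the distance. A refused quote is symmetric.

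A failed test of radius $\rho$ exhibits a value with $|v_t-c_i|\ge\rho$. If $j_i\ge1$, the last failed test has radius $j_i!\,r_i$. By \eqref{eq:near}, this radius is at most $4y_i$. Whether or not $j_i\ge1$, it follows that
\[
s_i\le r_i+4(j_i+1)y_i .
\]
The distances from the quotes of the phase to $c_i$ sum to at most $4s_i$. By \eqref{eq:near}, the distances from its values to $c_i$ sum to at most $(2j_i+3)(r_i+y_i)\le3s_i+3(j_i+1)y_i$. So the phase loses at most $7s_i+3(j_i+1)y_i$.

Put $X=\sum_i(j_i+1)y_i$. Since $\frac23\sum_{k\ge1}k^{-3}<\frac56$, we have $\sum_{i\ge1}r_i\le\frac56(1+\sum_{i\ge1}s_i)$. Hence $\sum_{i\ge1}s_i\le5+24X$, and
\begin{equation}\label{eq:X}
L_1\le35+171X .
\end{equation}

\emph{Long phases are rare.} Fix $j\ge3$ and put $\beta=\sqrt{j!}$. Let $g$ be the largest integer with $g^3<2\beta/3$. Then $g\ge1$ and $g\ge(j!)^{1/6}/3$. We assign $g$ earlier phases to each phase $i$ with $j_i\ge j$, using no phase twice.

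For such an $i$, the radius $j_i!\,r_i$ failed its test, so $\beta^2r_i\le\min\{1,s_i\}$. Let $\theta$ be the largest element of $\{1,\beta^{-1},\beta^{-2},\dots\}$ that is at most $\beta^2r_i$. Then $r_i<\theta/\beta$ and $s_i\ge\theta$. Let $k<i$ be the last index with $s_k\ge\theta$, which exists because $s_0=1$. Every phase $l$ with $k<l\le k+g$ has
\[
r_l\ge\frac{2\theta}{3g^3}>\frac\theta\beta .
\]
Therefore $i>k+g$, and we assign the phases $k+1,\dots,k+g$ to $i$. Each of them satisfies $\theta/\beta<s_l<\theta$. So $l$ determines $\theta$, and then $i$ is the first phase after $l$ with $s_i\ge\theta$. Thus no phase is assigned twice.

Since $\hat\eta_i$ is non-increasing in $i$, the assignment and \eqref{eq:windows} give
\[
\sum_{i:\,j_i\ge j}\hat\eta_i\le\frac{2H}g\le\frac{6H}{(j!)^{1/6}} .
\]
If $V=0$ then $X=0$. Otherwise let $j^*\ge3$ be the least integer with $j^*!\ge(H/V)^{12}$, so that $j^*=O(\lambda(H/V))$. Treating the phases with $j_i<j^*$ and $j_i\ge j^*$ separately, we get
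\[
X\le2j^*V+\sum_{j\ge j^*}(j+1)(2j+6)\frac{6H}{(j!)^{1/6}}
\le2j^*V+6V\sum_{j\ge3}\frac{(j+1)(2j+6)}{(j!)^{1/12}} .
\]
The last series converges. With \eqref{eq:X}, this proves the upper bound.

\emph{Lower bound.} Let $k\ge1$ be the largest integer with $(k+2)^{2k}\le1/\bar\eps$, so that $k=\Theta(\lambda(1/\bar\eps))$. Put $\delta=\bar\eps/16$ and $\Delta_j=\frac14(k+2)^{-j}$ for $0\le j<2k$. Take $\lfloor T/k\rfloor$ blocks of $k$ steps, and let the value be $0$ at any leftover steps. Independently for each block, draw a value that is held throughout the block. It equals $\Delta_j$ with probability $\delta/\Delta_j$ for each $j$, and $0$ otherwise. These probabilities sum to at most $4\delta(k+2)^{2k}\le1/4$.

Charge each block twice its value. The total charge bounds the variation, and its expectation is at most $(T/k)\cdot4k\delta=\bar\eps T/4$. Once the accumulated charge exceeds $\bar\eps T/2$, replace all later draws by $0$. The variation is then at most $\bar\eps T/2+1/2\le\bar\eps T$. By Markov's inequality, each block keeps its draw with probability at least $1/2$, and this event depends only on earlier blocks.

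Fix a deterministic seller and the history before such a block. Consider the $k$ prices that she posts in it if all are accepted. The $2k$ intervals $(\Delta_j/2,(k+2)\Delta_j/2]$ are disjoint, so at least $k$ of them contain none of these prices. Take such a $j$, and suppose the value is $\Delta_j$. Either all her prices are at most $\Delta_j/2$, or the first one that is not exceeds $(k+2)\Delta_j/2$. In both cases she loses at least $k\Delta_j/2$. Her expected loss in the block is thus at least $k\cdot k\delta/2$. In total,
\[
\E L_1\ge\frac12\Big\lfloor\frac Tk\Big\rfloor\frac{k^2\delta}2\ge\frac{k\bar\eps T}{128}.\qedhere
\]
\end{proof}

If the rate sequence is known, the symmetric loss per step is $O(\bar\eps+1/T)$~\cite[Appendix~B]{PSTW}. So the factor $\lambda(1/\bar\eps)$ is the price of not knowing when the value may move, and by how much.

\appendix

\section{Comparison to the Comparator's True Revenue Loss}\label{app}

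Our benchmark charges the comparator $1$ for a missed sale. Theorem~\ref{thm:main} fails for every algorithm if the charge is $v_t$ instead.

\begin{theorem}
For infinitely many $T$ there is a distribution over pairs $(v,u)$ such that
\[
\E\Big[\sum_t\big(v_t-u_t\one\{u_t\le v_t\}\big)+\sqrt{T(1+\TV(u))}\Big]=O(\sqrt T),
\]
while every algorithm has $\E\LR=\Omega(T^{3/5})$.
\end{theorem}

\begin{proof}
Let $k$ be a positive integer, $\eta=1/(4k)$ and $T=2k^5$. Use $k^3$ independent blocks of length $2k^2$. Each block is \emph{special} with probability $\eta$ and \emph{ordinary} otherwise. Given its type, the values in a block are independent. In an ordinary block they are uniform on $\{0,1\}$, and $u_t=1$. In a special block they equal $0$, $1-\eta^2$, $1$ with probabilities $\frac12-\eta$, $\eta$, $\frac12$, and $u_t=1-\eta^2$. The comparator's expected revenue loss is $\eta^3T/2=O(k^2)$, and $\E\,\TV(u)\le2\eta^3k^3=O(1)$. This proves the first claim.

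Fix a deterministic seller and the history before a block. A positive price sells with probability $1/2$ in an ordinary block, and with probability $1/2$ or $1/2+\eta$ in a special one. The relative entropy of the special transcript with respect to the ordinary one is therefore at most $4\eta^2\cdot2k^2=1/2$. By Pinsker's inequality, at every step of the block,
\[
\Pr[p_t\le1-\eta^2\mid\text{ordinary}]+\Pr[p_t>1-\eta^2\mid\text{special}]\ge1/2 .
\]
In an ordinary block, the first event costs at least $\eta^2/2$ in expectation. In a special block, the second costs at least $\eta(1-\eta^2)$. After weighting by the probabilities of the two types, both costs are at least $\eta^2/4$. Hence $\E\LR\ge\eta^2T/8=\Omega(T^{3/5})$.
\end{proof}

\end{document}
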